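# Pairs and complements of quantum references, by restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unruh's quantum references are pointers to subsystems of a quantum memory. We give a short proof of the main theorem about them: they form a reference category, and this category has complements. The proof covers Hilbert spaces of every dimension, including nonseparable ones. We fix the content of one reference and restrict all references disjoint from it to the resulting subspace. Pairing, existence of complements, and uniqueness of complements then follow from one identity. No structure theory of von Neumann algebras is assumed.

## 1 Introduction

This note revisits the foundations of the quantum references of Unruh [Unr]. Informally, a reference $F$ turns an operator $a$ on a variable into the operator $F(a)$ on the whole memory. The theory rests on two facts. Non-overlapping references can be joined into a *pair*. And every reference has a *complement*, which points to the remainder of the memory and is unique up to equivalence.

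The idea of our proof is easiest to see for classical lenses. Take a lawful lens with getter $g:M\to A$ and setter $s:A\times M\to M$. Choose a default value $e\in A$, and let $K$ be the set of memories in which the variable holds $e$. Then $s$ restricts to a bijection $A\times K\to M$, so $K$ is a copy of the remainder of the memory. If an update $y$ commutes with all writes to the variable, it preserves $K$ and satisfies $y(s(a,k))=s(a,y(k))$. In other words, its action on the remainder is its restriction to $K$.

**Why another proof?** The proof for infinite-dimensional quantum references in [Unr] is much heavier than this picture suggests. It goes through more than a dozen auxiliary lemmas. It also uses the structure theorem for normal homomorphisms, the commutation theorem for tensor products, tensor products of normal completely positive maps, and Kaplansky's density theorem. This raises the question:

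> *Does the restriction argument already give the whole quantum theorem?*

**Our contribution.** We show that it does. Choose a unit vector $e$ and let $\mathcal K$ be the image of the projector $F(ee^*)$. The role of the setter is played by $U(\psi\otimes k):=F(\psi e^*)k$. This map is unitary, and

$$F(a)\,y=U\,(a\otimes y|_{\mathcal K})\,U^*$$

for every $y$ that commutes with the range of $F$.

What shortens the proof is that the second tensor factor is given explicitly as a restriction. The restriction of a reference to an invariant subspace is evidently a reference. So we never have to invert a homomorphism on its range and prove the inverse continuous, a step that [Unr] needs both for pairing and for uniqueness.

Section 2 recalls the definitions. Section 3 proves the identity and obtains pairs by applying it twice. Section 4 reads off existence and uniqueness of complements, which is Theorem 1 of [Unr]. The routine axioms are checked in the appendices. No lemma of [Unr] is used.

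**Related work.** The definitions and the theorem are Unruh's [Unr], as is the way of obtaining a complement from a decomposition $F(a)=U(a\otimes1)U^*$. There is an accompanying Isabelle/HOL development [Unr21]. As we recall it, its decomposition lemma follows a matrix-unit argument from a MathOverflow answer by Daws. Our step-by-step comparison in Section 5 is with the written proof.

The unitary $U$ is classical. It is the basis-free form of the matrix-unit construction for type I factors [Tak79, Section IV.1], and Arveson's space of intertwiners [Arv89, Section 2] is a close variant. Splitting off commuting subsystems one after another is also a known idea. See [CRSV17, Theorem 2.3] for qubits, and [SW08, Theorem 1], following Tsirelson, for a related result on finite-dimensional algebras. The lens picture is the constant-complement description of updates [BS81, JRW10]. We claim none of these ingredients. Our contribution is the derivation of the full theorem from the displayed identity.

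## 2 Reference categories

We recall the definitions from [Unr], keeping the numbering of the axioms.

**Definition 1.** A *reference category* consists of objects $\mathbf A,\mathbf B,\dots$ and two classes of functions between them, *pre-references* and *references*, subject to the following axioms.

- (i) Every object is a monoid.
- (ii) Identities and composites of pre-references are pre-references.
- (iii) Left and right multiplication by a fixed element are pre-references.
- (iv) For objects $\mathbf A,\mathbf B$ there is an object $\mathbf A\otimes\mathbf B$, with an element $a\otimes b$ for all $a\in\mathbf A$, $b\in\mathbf B$.
- (v) Two pre-references $\mathbf A\otimes\mathbf B\to\mathbf C$ that agree on all $a\otimes b$ are equal.
- (vi) $(a\otimes b)(c\otimes d)=ac\otimes bd$.
- (vii) Every reference is a pre-reference.
- (viii) Identities and composites of references are references.
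- (ix) References preserve $1$ and products.
- (x) Both $x\mapsto x\otimes1$ and $x\mapsto1\otimes x$ are references.
- (xi) Let $F:\mathbf A\to\mathbf M$ and $G:\mathbf B\to\mathbf M$ be references that are *disjoint*, meaning that $F(a)$ and $G(b)$ always commute. Then there is a reference $(F;G):\mathbf A\otimes\mathbf B\to\mathbf M$ with $(F;G)(a\otimes b)=F(a)G(b)$ for all $a,b$.

The *pair* $(F;G)$ is unique by (v) and (vii). An *iso-reference* is a bijective reference whose inverse is a reference. References $G,G'$ are *equivalent* if $G'=G\circ I$ for some iso-reference $I$.

**Definition 2.** Disjoint references $F,G$ are *complements* if $(F;G)$ is an iso-reference. A reference category *has complements* if every reference has a complement and any two complements of the same reference are equivalent.

## 3 Quantum references

**Notation.** Hilbert spaces are complex and nonzero, with no other restriction on their dimension. We write $u^*v$ for the inner product and $uv^*$ for the operator $w\mapsto(v^*w)u$. A set of vectors is *total* if its span is dense. Bold letters $\mathbf A,\mathbf B,\dots$ denote the spaces $B(\mathcal H_A),B(\mathcal H_B),\dots$ of bounded operators. The *weak\*-topology* is the coarsest topology that makes $x\mapsto\operatorname{tr}(tx)$ continuous for every trace-class $t$.

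**The category $\mathcal Q$.** The objects of Unruh's quantum reference category, here called $\mathcal Q$, are the spaces $B(\mathcal H)$. Its pre-references are the bounded linear maps that are weak\*-continuous. Its references are the unital \*-homomorphisms that are weak\*-continuous. The tensor product is $\mathbf A\otimes\mathbf B=B(\mathcal H_A\otimes\mathcal H_B)$, with $a\otimes b$ the usual tensor product of operators.

*Remark:* The zero space is excluded explicitly in the finite-dimensional definition in [Unr], and it must be excluded in general. Otherwise every reference into $B(0)$ would be a complement of the identity on $B(0)$, and uniqueness would fail.

We first collect the routine facts.

**Lemma 1.**

- (a) *For bounded $r:\mathcal H_A\to\mathcal H_B$ and $s:\mathcal H_B\to\mathcal H_A$, the map $x\mapsto rxs$ is a pre-reference. For unitary $U$, the map $x\mapsto UxU^*$ is an iso-reference.*
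- (b) *Let $D\subseteq\mathcal H_A$ be total. If a pre-reference $T:\mathbf A\to\mathbf B$ satisfies $T(uv^*)=0$ for all $u,v\in D$, then $T=0$.*
- (c) *$\mathcal Q$ satisfies Axioms (i)–(x).*

The proof is in Appendices A and B and uses nothing from the rest of the paper.

### 3.1 Fixing the content of a reference

**Lemma 2.** Let $F:\mathbf A\to\mathbf M$ be a reference, let $e\in\mathcal H_A$ be a unit vector, and put $\mathcal K:=F(ee^*)\mathcal H_M$. Then $\mathcal K$ is a nonzero closed subspace, and there is a unitary $U:\mathcal H_A\otimes\mathcal K\to\mathcal H_M$ with the following property. Every $y\in\mathbf M$ that commutes with the range of $F$ maps $\mathcal K$ into itself, and

$$F(a)\,y=U\,(a\otimes y|_{\mathcal K})\,U^*\qquad\text{for all }a\in\mathbf A.\tag{1}$$

*Proof.* The operator $P:=F(ee^*)$ is an orthogonal projector, so $\mathcal K$ is closed. For $\psi,\phi\in\mathcal H_A$ and $k,l\in\mathcal K$,

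$$\bigl(F(\psi e^*)k\bigr)^*\bigl(F(\phi e^*)l\bigr)=k^*F(e\psi^*\phi e^*)\,l=(\psi^*\phi)\,k^*Pl=(\psi^*\phi)(k^*l).$$

Hence $U(\psi\otimes k):=F(\psi e^*)k$ extends to a linear isometry.

We show that $U$ is onto. Let $Q:=1-UU^*$, so that $QU=0$. For $m\in\mathcal H_M$, the vector $F(e\phi^*)m=PF(e\phi^*)m$ lies in $\mathcal K$, and

$$F(\psi\phi^*)m=U\bigl(\psi\otimes F(e\phi^*)m\bigr).$$

Thus the pre-reference $x\mapsto QF(x)$ vanishes on every $\psi\phi^*$. By Lemma 1(b) it is zero, so $Q=QF(1)=0$. Therefore $U$ is unitary, and in particular $\mathcal K\neq0$.

Finally, $y$ preserves $\mathcal K$ because it commutes with $P$. Moreover,

$$F(a)\,y\,U(\psi\otimes k)=F(a)\,y\,F(\psi e^*)k=F(a\psi e^*)\,yk=U(a\psi\otimes yk).$$

The vectors $\psi\otimes k$ are total, so (1) follows. ∎

### 3.2 Pairing

We prove Axiom (xi). Let $F:\mathbf A\to\mathbf M$ and $G:\mathbf B\to\mathbf M$ be disjoint references, and take $\mathcal K$ and $U$ from Lemma 2 for $F$. Every $G(b)$ preserves $\mathcal K$, so we can define

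$$G_{\mathcal K}:\mathbf B\to B(\mathcal K),\qquad G_{\mathcal K}(b):=G(b)|_{\mathcal K}=j^*G(b)j,$$

where $j:\mathcal K\to\mathcal H_M$ is the inclusion. The first expression shows that $G_{\mathcal K}$ is linear, unital and multiplicative. The second shows that it preserves adjoints and, by Lemma 1(a), is weak\*-continuous. So $G_{\mathcal K}$ is a reference.

Apply Lemma 2 again, now to $G_{\mathcal K}$ and with $y=1$. This gives a Hilbert space $\mathcal L$ and a unitary $V:\mathcal H_B\otimes\mathcal L\to\mathcal K$ such that

$$G_{\mathcal K}(b)=V(b\otimes1_{\mathcal L})V^*.\tag{2}$$

Let $W:(\mathcal H_A\otimes\mathcal H_B)\otimes\mathcal L\to\mathcal H_M$ be the unitary that rebrackets the tensor product and then applies $U(1\otimes V)$. By (1) and (2),

$$F(a)G(b)=U\bigl(a\otimes V(b\otimes1_{\mathcal L})V^*\bigr)U^*=W\bigl((a\otimes b)\otimes1_{\mathcal L}\bigr)W^*.$$

The required pair is therefore

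$$(F;G)(x):=W(x\otimes1_{\mathcal L})W^*,\tag{3}$$

which is a reference by Axioms (viii) and (x) and Lemma 1(a). Together with Lemma 1(c), this shows that $\mathcal Q$ is a reference category.

## 4 Complements

Fix a reference $F:\mathbf A\to\mathbf M$, with $\mathcal K$ and $U$ as in Lemma 2.

**Existence.** Define the reference

$$F^{c}:B(\mathcal K)\to\mathbf M,\qquad F^{c}(z):=U(1\otimes z)U^*.$$

Taking $y=1$ in (1) gives $F(a)=U(a\otimes1)U^*$. Hence

$$F(a)F^{c}(z)=U(a\otimes z)U^*=F^{c}(z)F(a).$$

So $F$ and $F^c$ are disjoint, and their pair is the iso-reference $x\mapsto UxU^*$. Thus $F^c$ is a complement of $F$.

**Uniqueness.** Let $G:\mathbf B\to\mathbf M$ be any complement of $F$, and use the notation of Section 3.2. Taking $a=1$ and $y=G(b)$ in (1) gives

$$G=F^{c}\circ G_{\mathcal K}.\tag{4}$$

We show that $G_{\mathcal K}$ is an iso-reference. Since $(F;G)$ is onto, (3) shows that $x\otimes1_{\mathcal L}$ has rank one for some $x$. Choose $v$ with $xv\neq0$. The image of $x\otimes1_{\mathcal L}$ contains $xv\otimes l$ for all $l\in\mathcal L$, so $\dim\mathcal L=1$.

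For a unit vector $l\in\mathcal L$, the map $V_0\phi:=V(\phi\otimes l)$ is then a unitary $\mathcal H_B\to\mathcal K$. Equation (2) becomes $G_{\mathcal K}(b)=V_0bV_0^*$, so $G_{\mathcal K}$ is an iso-reference by Lemma 1(a).

If $G'$ is another complement of $F$, the same argument applies to $G'_{\mathcal K}$. By (4),

$$G'=G\circ\bigl(G_{\mathcal K}^{-1}\circ G'_{\mathcal K}\bigr),$$

so $G$ and $G'$ are equivalent. We have proved:

**Theorem 1** (Unruh). *The category $\mathcal Q$, over Hilbert spaces of arbitrary dimension, is a reference category and has complements.*

## 5 Conclusion

The table shows what each part of the theorem uses in the two proofs.

| Part | Proof in [Unr] | Proof here |
|---|---|---|
| Axiom (v) | Kaplansky density; comparison of the norm, strong, weak and weak\* topologies | Test on rank-one operators |
| Axiom (x) | Automatic normality of \*-isomorphisms | Test on product vectors |
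| Existence of complements | Structure theorem for normal homomorphisms [Tak79, IV.5.5] | Lemma 2 |
| Pairing | Structure theorem; commutation theorem [Tak79, IV.5.9]; normality of an inverse; tensor products of normal completely positive maps [Tak79, IV.5.13]; density arguments for multiplicativity | Lemma 2, twice |
| Uniqueness of complements | Identification of ranges with commutants; injectivity of references; weak\*-continuity of their inverses | A rank count in (3) |

The saving goes beyond replacing the structure theorem by its textbook special case. After that replacement, one would still have to compute commutants, construct tensor products of references, and prove inverses continuous. The last calculation in Lemma 2 takes the place of the first of these steps, and the other two do not occur.

## A Facts about weak\*-continuity

For vectors $u,v$, let $\omega_{u,v}(x):=u^*xv$. Besides basic properties of Hilbert spaces, bounded operators and their tensor products, we use only the standard description of weak\*-continuous functionals ([Tak79, Section II.2], [Con00, §§18–20]).

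**Fact.** For a linear functional $\omega$ on $B(\mathcal H)$, the following are equivalent:

- $\omega$ is weak\*-continuous.
- There is a trace-class $t$ with $\omega(x)=\operatorname{tr}(tx)$ for all $x$.
- $\omega$ lies in the norm-closed span of the functionals $\omega_{u,v}$.

**Lemma 3.** Let $T:\mathbf A\to\mathbf B$ be bounded and linear, and let $E\subseteq\mathcal H_B$ be total. If $\omega_{u,v}\circ T$ is weak\*-continuous for all $u,v\in E$, then $T$ is a pre-reference.

*Proof.* Let $N$ be the space of bounded functionals $\omega$ on $\mathbf B$ for which $\omega\circ T$ is weak\*-continuous. It is norm-closed, because $T$ is bounded and the weak\*-continuous functionals on $\mathbf A$ form a norm-closed space by the Fact.

The map $(u,v)\mapsto\omega_{u,v}$ is sesquilinear with $\|\omega_{u,v}\|\le\|u\|\|v\|$. Since $E$ is total, $N$ therefore contains $\omega_{u,v}$ for all $u,v\in\mathcal H_B$. By the Fact, it contains $x\mapsto\operatorname{tr}(tx)$ for every trace-class $t$. This says that $T$ is weak\*-continuous. ∎

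**Proof of Lemma 1(a).** The map $x\mapsto rxs$ is bounded and linear, and $\omega_{u,v}(rxs)=\omega_{r^*u,\,sv}(x)$. So Lemma 3 applies. For unitary $U$, the maps $x\mapsto UxU^*$ and $x\mapsto U^*xU$ are in addition mutually inverse unital \*-homomorphisms. ∎

**Proof of Lemma 1(b).** Fix $m,n\in\mathcal H_B$. By the Fact, there is a trace-class $t$ with $m^*T(x)n=\operatorname{tr}(tx)$ for all $x$. For $u,v\in D$ we get $v^*tu=\operatorname{tr}(tuv^*)=0$. Since $D$ is total, $t=0$. As $m,n$ were arbitrary, $T=0$. ∎

## B Proofs of Axioms (i)–(x)

This appendix proves Lemma 1(c).

**Axioms (i), (ii), (iv), (viii), (ix).** These hold by the definition of $\mathcal Q$.

**Axiom (iii).** This is a special case of Lemma 1(a).

**Axiom (v).** The difference of the two pre-references is a pre-reference. It vanishes on every operator

$$(\psi\otimes\phi)(\psi'\otimes\phi')^*=\psi\psi'^*\otimes\phi\phi'^*.$$

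Product vectors are total, so the difference is zero by Lemma 1(b).

**Axiom (vi).** Both sides send $\psi\otimes\phi$ to $ac\psi\otimes bd\phi$.

**Axiom (vii).** Only boundedness needs proof. Given $a$, write the positive operator $\|a\|^21-a^*a$ as $b^*b$. Applying the reference $F$ gives

$$\|a\|^21-F(a)^*F(a)=F(b)^*F(b)\ge0,$$

so $\|F(a)\|\le\|a\|$.

**Axiom (x).** The map $x\mapsto x\otimes1$ is a bounded unital \*-homomorphism, and

$$\omega_{u\otimes k,\,v\otimes l}(x\otimes1)=(k^*l)\,\omega_{u,v}(x).$$

Lemma 3, with $E$ the set of product vectors, shows that it is weak\*-continuous. The argument for $x\mapsto1\otimes x$ is symmetric. ∎
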